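# A short proof of descent for metrizable Ind-Banach modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the main descent theorem of Ben-Bassat and Kremnizer's *Fréchet modules and descent*. The proof uses no derived limits or double complexes, and it needs neither their acyclicity hypothesis nor their flatness hypothesis. The printed statement omits a condition on overlaps and is false without it. We show that this condition, which is automatic for Čech covers, is necessary and sufficient.

## 1. The theorem

Let $R$ be a Banach ring and $\mathcal E=\mathrm{Ind}(\mathrm{Ban}_R)$, with completed projective tensor product $\otimes$. If $R$ is non-archimedean, one may instead use non-archimedean Banach modules, reading "$c_0$-sum" for "$\ell^1$-sum" throughout. Algebras are commutative algebras in $\mathcal E$. We follow the definitions of [BK].

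- A *stage* of $M\in\mathcal E$ is a morphism $V\to M$ with $V$ Banach. The object $M$ is *metrizable* if every countable diagram of stages has a cocone. Equivalently, $M$ is an $\aleph_1$-filtered colimit of Banach modules. Thus countably many maps from Banach modules to $M$, and countably many equations between them, can be realized in one stage.
- Two $A$-modules $T,M$ are *transverse* if $T\otimes^{\mathbb L}_AM\cong T\otimes_AM$.
- An algebra map $A\to B$ is a *homotopy epimorphism* if $B\otimes_A^{\mathbb L}B\to B$ is an isomorphism.
- For metrizable $A$, the category $\mathcal Q(A)=\mathrm{Mod}^{RR}_F(A)$ of *quasi-coherent* modules consists of the metrizable $A$-modules transverse to every homotopy epimorphism $A\to B$ with $B$ metrizable.

**Setting.** Let $A$ be a metrizable algebra and $I$ a countable poset. Let $(A_i)_{i\in I}$ be a diagram of $A$-algebras, with maps $A_i\to A_j$ for $i\le j$. Assume that each $A\to A_i$ is a homotopy epimorphism and that $A_i\in\mathcal Q(A)$.

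Write $M|_i=A_i\otimes_AM$. Since $A_i\otimes_AA_i=A_i$, every $A_i$-module $M$ satisfies $M|_i=M$.

The category $\mathcal D=\lim_i\mathcal Q(A_i)$ of descent data consists of diagrams $N=(N_i)$ with $N_i\in\mathcal Q(A_i)$ whose transition maps induce isomorphisms $A_j\otimes_{A_i}N_i\cong N_j$. Put
$$DM=(M|_i)_i,\qquad \Gamma N=\lim_iN_i .$$
Then $\mathrm{Hom}(DM,N)=\mathrm{Hom}_A(M,\Gamma N)$.

**Theorem.** *Assume that the family is conservative:*

**(C)** *A morphism $f$ of metrizable $A$-modules is an isomorphism whenever all the $f|_i$ are.*

*Then $\Gamma$ is an equivalence $\mathcal D\to\mathcal Q(A)$, with inverse $D$, if and only if the following overlap condition holds:*

**(O)** *For all $N\in\mathcal D$ and $i\in I$, the projection $\lim_j(N_j|_i)\to N_i|_i=N_i$ is an isomorphism.*

*Condition (O) is automatic if the family is closed under intersections, meaning that any $i,j$ have a join and $A_i\otimes_AA_j\cong A_{i\vee j}$. This includes Čech covers and towers.*

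### Relation to the published statement

The main theorem of [BK] is the first theorem of its §7, labelled `thm:Big` in the arXiv source. It asserts that $\Gamma$ is an equivalence in the above setting, under three assumptions:

1. The $A_i$ are flat over $R$.
2. The system $(A_i)$ is $\lim$-acyclic.
3. The family is conservative. As defined at the start of that section, this means (C) for *all* $A$-modules.

We drop the first two assumptions and weaken the third.

Condition (O) is not listed there, but the proofs in [BK] use it as an identity. Without it the printed statement is false (Example 1 below). Since (O) is necessary, our theorem covers every case in which the printed statement is true.

### Previous work and what is new

I know of no proof other than the argument in [BK]. That argument first shows that tensoring with a metrizable object preserves countable products. It does so using weighted sup-products indexed by posets of functions, an estimate exchanging sums with suprema, and projective presentations. It then exchanges derived tensor products with derived limits in a double complex built from the bar and Roos complexes. Applying this exchange to a descent datum requires that datum to be $\lim$-acyclic, which is not verified there.

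Ben-Bassat, Kelly and Kremnizer [BKK] develop the exchange of tensor products and limits in a derived setting. Bambozzi and Mihara [BM] prove descent for Banach modules along finite closed covers of compact spaces, also by passing through the derived category.

There are two simplifications here.

- We write a countable product as a filtered colimit of $\ell^1$-*sums*. Tensor products preserve both operations, so the product theorem follows at once.
- We show that (C) detects strict monomorphisms and strict epimorphisms. A descent datum is then glued using one cokernel and two kernels.

The second idea is modelled on the Joyal–Tierney theorem that pure ring maps are effective for descent; see Mesablishvili [Me1, Me2]. Its analytic ingredient is the iteration in Banach's open mapping theorem. The use of weights $2^{-k}$ and the computation in Lemma 3 already appear in [BK].

Sections 3 and 4 contain the whole proof. Section 5 contains complements that the proof does not use.

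## 2. Background

We use only the following foundational facts, from [Sch, Chapters 1–2] and [BB, §3]. After passing to equivalent norms, we may assume $\|rv\|\le|r|\,\|v\|$ in all Banach modules.

**The category $\mathcal E$.** It is complete, cocomplete, quasi-abelian and closed symmetric monoidal. The functors $\mathrm{Hom}(U,-)$, for $U$ Banach, preserve filtered colimits and jointly detect isomorphisms. A morphism is the filtered colimit of the morphisms between stages lying over it, and its kernel and cokernel are computed levelwise. The category of $A$-modules is quasi-abelian, with limits and colimits computed in $\mathcal E$.

**Strictness.** Every morphism is an epimorphism followed by a strict monomorphism. If $gf$ is a strict monomorphism, so is $f$, and dually. "Exact" always means strictly exact. Derived tensor products can be computed with flat resolutions.

**$\ell^1$-sums.** The $\ell^1$-sum $\bigoplus^1$ is the coproduct in the category of Banach modules and contractions. It commutes with $U\otimes-$ for Banach $U$.

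An *$\ell^1$-module* is an $\ell^1$-sum of modules $R_r$, where $R_r$ is $R$ with its norm multiplied by $r>0$. These modules are projective, flat and closed under $\otimes$. For Banach $V$, the map
$$\ell^1(V):=\textstyle\bigoplus^1_{v\ne0}R_{\|v\|}\to V$$
is a strict epimorphism, functorial in $V$. A morphism $X\to Y$ in $\mathcal E$ is a strict epimorphism if and only if every map from an $\ell^1$-module to $Y$ lifts to $X$. In particular, products are exact.

## 3. Four lemmas

**Lemma 1.**

(a) *Metrizable objects are closed under kernels, cokernels, $\otimes$ and countable products. Hence metrizable $A$-modules are closed under $\otimes_A$.*

(b) *If $M$ is metrizable, then $M\otimes-$ preserves countable products.*

*Proof.* (a) Let $M\to N$ be a morphism of metrizable objects. The morphisms between stages lying over it form an $\aleph_1$-filtered category. Indeed, given a countable diagram of them, first choose a cocone $V$ for the sources. Then choose a cocone over $N$ for the whole diagram together with $V$. This handles kernels and cokernels. For $\otimes$, note that a product of two $\aleph_1$-filtered categories is $\aleph_1$-filtered.

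Now let $(U_n)$ be a countable diagram of stages of $\prod_kM_k$, with each $M_k$ metrizable. For each $k$ choose a cocone $a_{nk}:U_n\to V_k$ over $M_k$. Rescale the norm of $V_k$ so that $\|a_{nk}\|\le2^{-k}$ for $n\le k$. The maps $(a_{nk})_k:U_n\to\bigoplus^1_kV_k$ are then bounded and form a cocone.

(b) Call a filtered presentation $W=\operatorname{colim}_\alpha V_\alpha$ by Banach modules *shrinking* if all transition maps are contractions and each $V_\alpha$ has outgoing transition maps of arbitrarily small norm. Every $W$ has one: take all its stages and the contractions between them. Finite sums and cokernels show that this diagram is filtered with colimit $W$, and rescaling shows that it is shrinking.

Given shrinking presentations $W_k=\operatorname{colim}_{\alpha\in J_k}V_{k,\alpha}$ for $k\in\mathbb N$, we claim that
$$\operatorname*{colim}_{(\alpha_k)\in\prod_kJ_k}\ \textstyle\bigoplus^1_kV_{k,\alpha_k}\ \xrightarrow{\ \sim\ }\ \prod_kW_k. \tag{1}$$
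Apply $\mathrm{Hom}(U,-)$ with $U$ Banach. A family of maps $U\to W_k$ lifts to maps $U\to V_{k,\alpha_k}$ of norm at most $2^{-k}$, and hence to the $\ell^1$-sum. This proves surjectivity. If a map to the $\ell^1$-sum vanishes in the product, then each coordinate vanishes at some later index $\beta_k$. The map then vanishes at $(\beta_k)$, which proves injectivity.

If $M$ is Banach, then $M\otimes-$ preserves shrinking presentations, $\ell^1$-sums and colimits. By (1), it preserves countable products. The general case follows because $\aleph_1$-filtered colimits commute with countable products in sets, and hence in $\mathcal E$. ∎

Next we resolve a metrizable $A$-module $T$. Let $F$ be the colimit of $\ell^1(V)$ over all stages $V\to T$. Then $F$ is flat and metrizable, and $A\otimes F\to T$ is a strict epimorphism with metrizable kernel. Iterating gives exact sequences of metrizable modules
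$$0\to S_{n+1}\to G_n\to S_n\to0,\qquad S_0=T,\quad G_n=A\otimes F_n,$$
with each $F_n$ flat and metrizable. Since $-\otimes_AM$ preserves cokernels, we obtain the following criterion:
$$M\text{ is transverse to }T\iff\text{every }S_{n+1}\otimes_AM\to G_n\otimes_AM\text{ is a strict monomorphism.}\tag{2}$$
In particular, direct summands of quasi-coherent modules are quasi-coherent.

**Lemma 2.** *Let $T$ be a metrizable $A$-module.*

(a) *A countable product of modules transverse to $T$ is transverse to $T$, and $T\otimes_A-$ preserves this product.*

(b) *Let $0\to X\to Y\to Z\to0$ be exact, with $Y$ and $Z$ transverse to $T$. Then $X$ is transverse to $T$, and the sequence stays exact under $T\otimes_A-$.*

*Proof.* (a) By Lemma 1(b), $G_\bullet\otimes_A\prod_kM_k=\prod_k(G_\bullet\otimes_AM_k)$. Products are exact, so this complex resolves $\prod_k(T\otimes_AM_k)$.

(b) Let $H$ be the kernel of the strict epimorphism $T\otimes_AY\to T\otimes_AZ$. The augmented complexes
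$$G_\bullet\otimes_AX\to H,\qquad G_\bullet\otimes_AY\to T\otimes_AY,\qquad G_\bullet\otimes_AZ\to T\otimes_AZ$$
form a degreewise short exact sequence. The last two are exact, so the first is exact too. In particular $H=T\otimes_AX$. ∎

**Lemma 3.** *If $M\in\mathcal Q(A)$, then $M|_i\in\mathcal Q(A_i)$. Moreover $\mathcal Q(A_i)\subset\mathcal Q(A)$.*

*Proof.* Homotopy epimorphisms are stable under composition and derived base change, by associativity of $\otimes^{\mathbb L}$. For a metrizable homotopy epimorphism $A_i\to B$, we therefore have
$$B\otimes^{\mathbb L}_{A_i}M|_i=B\otimes_A^{\mathbb L}M=B\otimes_AM=B\otimes_{A_i}M|_i .$$
For a metrizable homotopy epimorphism $A\to B$, we have $B|_i=A_i\otimes_A^{\mathbb L}B$, because $A_i\in\mathcal Q(A)$. So $A_i\to B|_i$ is a metrizable homotopy epimorphism. For $N\in\mathcal Q(A_i)$ this gives
$$B\otimes_A^{\mathbb L}N=B|_i\otimes^{\mathbb L}_{A_i}N=B|_i\otimes_{A_i}N=B\otimes_AN.\qquad∎$$

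**Lemma 4.** *Assume (C), and let $f:X\to Y$ be a morphism of metrizable $A$-modules.*

(a) *If all $f|_i$ are strict monomorphisms, so is $f$.*

(b) *If all $f|_i$ are strict epimorphisms, so is $f$.*

(c) *If $M$ is a metrizable $A$-module and all $M|_i$ lie in $\mathcal Q(A)$, then $M\in\mathcal Q(A)$.*

*Proof.* (a) Factor $f$ as an epimorphism $e:X\to\operatorname{im}f$ followed by a strict monomorphism. Each $e|_i$ is an epimorphism. It is also a strict monomorphism, because $f|_i$ is one. So each $e|_i$ is invertible, and $e$ is invertible by (C).

(c) Apply (a) to the maps in (2).

(b) We first use (C) to find approximate lifts, and then sum them.

*Approximate lifts.* Put $L=\bigoplus^1_{n\ge0}R$ and $L'=\bigoplus^1_{n\geq0}R_{2^n}$. The inclusion $L'\to L$ has dense image, so it is an epimorphism. Let $Z_f$ be the pushout of
$$L\otimes X\longleftarrow L'\otimes X\longrightarrow L'\otimes Y,$$
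and let $\theta_f:Z_f\to L\otimes Y$ be the natural map.

If $f$ is a strict epimorphism with kernel $K$, then $\theta_f$ is invertible. Indeed, $L'\otimes K\to L\otimes K$ is an epimorphism, so
$$Z_f=\operatorname{coker}(L'\otimes K\to L\otimes X)=\operatorname{coker}(L\otimes K\to L\otimes X)=L\otimes Y.$$
For our $f$, this shows that every $\theta_f|_i=\theta_{f|_i}$ is invertible. By (C), so is $\theta_f$. Hence
$$(L\otimes X)\oplus(L'\otimes Y)\to L\otimes Y$$
is a strict epimorphism.

Let $y:P\to Y$ be a map from an $\ell^1$-module. Then $L\otimes y$ lifts to a map
$$L\otimes P\to(L\otimes V)\oplus(L'\otimes P')$$
for some stages $x:V\to X$ and $y':P'\to Y$. By projectivity, we may take $P'$ to be an $\ell^1$-module. The $(n,n)$ matrix entries of the lift are maps $a_n:P\to V$ and $b_n:P\to P'$ satisfying
$$y=fxa_n+y'b_n,\qquad \sup_n\|a_n\|<\infty,\qquad \|b_n\|=O(2^{-n}).\tag{3}$$

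*Summation.* Apply (3) to $y_0=y$, then to $y_1=y'$, and so on. This gives maps $y_k:P_k\to Y$ from $\ell^1$-modules. Since $X$ is metrizable, one stage $x:V\to X$ serves for all $k$. Thus
$$y_k=fxa_{k,n}+y_{k+1}b_{k,n},\qquad C_k:=\sup_n\|a_{k,n}\|<\infty,\qquad \lim_n\|b_{k,n}\|=0 .$$
Since $Y$ is metrizable, we may regard $fx$ and all the $y_k$ as maps into one stage of $Y$ in which all these equations hold.

Put $c_0=\mathrm{id}_P$. Choose $n_0,n_1,\dots$ successively so that $c_{k+1}=b_{k,n_k}c_k$ satisfies
$$(C_{k+1}+\|y_{k+1}\|)\,\|c_{k+1}\|\le2^{-k}.$$
Then $a=\sum_ka_{k,n_k}c_k$ converges in $\mathrm{Hom}(P,V)$, and
$$fxa=\sum_k(y_kc_k-y_{k+1}c_{k+1})=y .$$
So every such $y$ lifts to $X$, and $f$ is a strict epimorphism. ∎

## 4. Proof of the theorem

By Lemma 3, $D$ maps $\mathcal Q(A)$ to $\mathcal D$. Assume (C) and (O), and let $N\in\mathcal D$.

**Step 1: embed $N$ in a datum that is already glued.** Put $\Pi=\prod_jN_j$. By Lemmas 2(a) and 3, $\Pi\in\mathcal Q(A)$ and $\Pi|_i=\prod_jN_j|_i$. Condition (O) gives maps
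$$N_i\cong\lim_j(N_j|_i)\longrightarrow\prod_jN_j|_i=\Pi|_i .$$
They are natural in $i$, and the $i$-th map is split by the $i$-th projection. So we have a componentwise split monomorphism $N\to D\Pi$.

The unit $\Pi\to\Gamma D\Pi$ is invertible. Indeed, it is the product of the units $N_j\to\lim_i(N_j|_i)$. Each of these is invertible by (O), applied to the datum $D(N_j)$ at the index $j$.

**Step 2: repeat.** The cokernel $N'$ of $N\to D\Pi$ lies in $\mathcal D$, because base change preserves cokernels and $N'_i$ is a direct summand of $\Pi|_i$. Step 1 gives a componentwise split monomorphism $N'\to D\Pi'$.

The unit of $\Pi'$ is invertible, so the composite $D\Pi\to N'\to D\Pi'$ equals $Dd$ for a morphism $d:\Pi\to\Pi'$. As $N$ is the componentwise kernel of $Dd$, we have
$$\Gamma N=\ker(\Gamma Dd)=\ker d.$$

**Step 3: glue.** Put $C=\operatorname{coker}d$ and $K=\ker(\Pi'\to C)$. Each $C|_i=\Pi'|_i/N'_i$ is a direct summand of $\Pi'|_i$. So $C\in\mathcal Q(A)$ by Lemma 4(c). Lemma 2(b), applied to
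$$0\to K\to\Pi'\to C\to0,$$
gives $K\in\mathcal Q(A)$ and $K|_i=N'_i$.

The map $\Pi\to K$ therefore restricts to the split epimorphisms $\Pi|_i\to N'_i$. By Lemma 4(b), the sequence
$$0\to\Gamma N\to\Pi\to K\to0$$
is exact. Lemma 2(b) now gives $\Gamma N\in\mathcal Q(A)$ and
$$(\Gamma N)|_i=\ker(\Pi|_i\to N'_i)=N_i.$$
Thus the counit $D\Gamma N\to N$ is invertible.

For $M\in\mathcal Q(A)$, the triangle identity now shows that the unit $M\to\Gamma DM$ becomes invertible under $D$. By (C), it is invertible. Hence $D$ and $\Gamma$ are inverse equivalences.

**Necessity of (O).** If $\Gamma$ is an equivalence, its left adjoint $D$ is its inverse. Any $N\in\mathcal D$ is then of the form $DM$, and
$$\lim_j(N_j|_i)=\Gamma D(M|_i)=M|_i=N_i.$$

**Families closed under intersections.** In this case $N_j|_i=N_{i\vee j}$. In a cone over $j\mapsto N_{i\vee j}$, the component at $j$ equals the component at $i\vee j$, which is the image of the component at $i$. Conversely, every map to $N_i$ defines such a cone. So the limit is $N_i$, and (O) holds. ∎

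**Remark on flatness.** The symbol $\mathrm{Mod}_F$ is not explicitly defined in [BK]. We have read it as "metrizable modules", as in the proofs there. One could also require modules to be $R$-flat. The statement then presupposes that $D$ preserves $R$-flatness, and our equivalence restricts to the flat modules. Indeed, suppose all $M|_i$ are $R$-flat. Apply Lemma 4(a) to $V\otimes M\to W\otimes M$ for each strict monomorphism $V\to W$ of Banach modules. Passing to filtered colimits shows that $M$ is $R$-flat.

## 5. Complements

### Example 1: (O) cannot be omitted

Take $R=A=A_i=\mathbb C$, with $I$ the face poset of a finite triangulation of $\mathbb{RP}^2$. The derived limit of $(A_i)$ is $H^*(\mathbb{RP}^2;\mathbb C)=\mathbb C$. So all the printed hypotheses hold, and even $A=\lim A_i$. But the orientation local system is a nonzero object of $\mathcal D$ whose limit is $0$.

### Example 2: conservativity on $\mathcal Q(A)$ is not enough

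The variant for Čech covers that follows the main theorem in [BK] assumes conservativity only on $\mathcal Q(A)$. That variant is false. We adapt [SW, Example 9.1.2], which is also used in [IB, Remark 4.11]. We add a square-zero extension to force quasi-coherence.

Work with non-archimedean Banach spaces over $\mathbb Q_p$, and let $O=\mathbb Q_p\langle x,y\rangle$. Cover the closed bidisc by
$$X_1=\{|y|,|p|\le|x|\},\qquad X_2=\{|x|,|p|\le|y|\},\qquad X_3=\{|x|,|y|\le|p|\},$$
$$X_4=\{|x|=1\},\qquad X_5=\{|y|=1\}.$$
Let $I$ be the poset of nonempty subsets of $\{1,\dots,5\}$. Put $X_i=\bigcap_{s\in i}X_s$ and $O_i=\mathcal O(X_i)$. By [BK17, §5], $O_i\otimes^{\mathbb L}_OO_j=O_{i\cup j}$.

Let $A=O\oplus J$, where $J=\bigoplus_{j\in I}O_j$ and $J^2=0$. Put $A_i=O_i\otimes_OA$. These are homotopy epimorphisms, closed under intersections, and flat over $\mathbb Q_p$.

By Tate's acyclicity theorem, the finite alternating Čech complex resolves $A$. So the system is $\lim$-acyclic with limit $A$. By repeated use of Lemma 2(b), this resolution stays exact after tensoring with any $M\in\mathcal Q(A)$. Hence $M=\Gamma DM$, and the family is conservative on $\mathcal Q(A)$.

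*Each $A_i$ is quasi-coherent.* Let $A\to B$ be a homotopy epimorphism. Put $B_0=O\otimes^{\mathbb L}_AB$ and $B'=A\otimes_O^{\mathbb L}B_0$. The maps
$$B\to B\otimes_A^{\mathbb L}B'\leftarrow B'$$
become invertible under $O\otimes^{\mathbb L}_A-$. This functor detects isomorphisms, because $A$ is an extension of the two $A/J$-modules $O$ and $J$. So $B\cong B'$.

Each $O_j\otimes^{\mathbb L}_OB_0$ is therefore a direct summand of $B$, and so is a module in degree zero. The object $A_i\otimes_A^{\mathbb L}B=A_i\otimes_O^{\mathbb L}B_0$ is a finite sum of these. Hence $A_i$ is transverse to $B$.

*Descent fails.* Let $U=X_4\cup X_5$. Then $U\cap X_1=X_4$, $U\cap X_2=X_5$ and $U\cap X_3=\emptyset$. So each $U\cap X_i$ equals $X_{i'}$ for some $i'\supset i$, and
$$N_i=A\otimes_O\mathcal O(U\cap X_i)$$
defines an object of $\mathcal D$. Comparing Laurent expansions gives $\mathcal O(U)=O$. Thus $\Gamma N$ has $O$ as an $O$-module direct summand, so $(\Gamma N)|_{\{3\}}\ne0$. But $N_{\{3\}}=0$.

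### Stein exhaustions

For the towers discussed in the introduction of [BK], no conservativity assumption is needed. The classical Mittag-Leffler argument replaces Lemma 4.

**Proposition.** *In the setting of §1, suppose the diagram is a tower $\cdots\to A_2\to A_1$ of Banach algebras, the transition maps are nuclear with dense image, and $A=\lim A_n$. Then $\Gamma:\mathcal D\to\mathcal Q(A)$ is an equivalence.*

*Proof.* We suppress transition maps. For $N\in\mathcal D$, define $d:\prod N_n\to\prod N_n$ by $d(x)_n=x_n-x_{n+1}$.

It suffices to show that $d$ is always a strict epimorphism. Lemma 2 then gives $\Gamma N\in\mathcal Q(A)$ and $(\Gamma N)|_m=\lim_n(N_n|_m)=N_m$. Applied with $N=DA$ and $T=M$, it also gives $M=\Gamma DM$ for $M\in\mathcal Q(A)$.

By nuclearity, $A_n\to A_{n-1}$ is a norm limit of finite-rank maps. By density, it is therefore a norm limit of bounded $R$-linear maps factoring through $A_{n+1}\to A_{n-1}$.

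Let $P$ be an $\ell^1$-module. Any $g:P\to N_n$ lifts to $A_n\otimes V$ for some stage $V$ of $N_{n+1}$. So, for $n\ge2$, there are maps $h_k:P\to N_{n+1}$ with $h_k-g\to0$ in the stage $A_{n-1}\otimes V$ of $N_{n-1}$. Fix such a sequence and stage for every $g$.

Given maps $y_n:P\to N_n$, put $c_1=c_2=0$. For $n\ge2$, we will take $c_{n+1}$ from the sequence attached to $c_n-y_n$. Put $e_n=y_n-c_n+c_{n+1}$.

Only countably many sequences can occur, whichever terms we choose. So for each $m$, all those with $n>m$ converge in a single stage $W_m$ of $N_m$. Choose the terms successively so that $\|e_n\|_{W_m}\le2^{-n}$ for all $m<n$, and put
$$x_m=c_m+e_m+\sum_{n>m}e_n .$$
The sum of a series in a metrizable object is independent of the stage in which it converges, since two lifts of its terms agree in a common later stage. Hence
$$x_m-x_{m+1}=c_m-c_{m+1}+e_m=y_m.$$
So $(y_n)$ lifts through $d$, as required. ∎

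## References

- **[BB]** F. Bambozzi, O. Ben-Bassat, *Dagger geometry as Banach algebraic geometry*, J. Number Theory 162 (2016).
- **[BK]** O. Ben-Bassat, K. Kremnizer, *Fréchet modules and descent*, Theory Appl. Categ. 39 (2023); arXiv:2002.11608.
- **[BK17]** O. Ben-Bassat, K. Kremnizer, *Non-Archimedean analytic geometry as relative algebraic geometry*, Ann. Fac. Sci. Toulouse Math. 26 (2017); arXiv:1312.0338.
- **[BKK]** O. Ben-Bassat, J. Kelly, K. Kremnizer, *A perspective on the foundations of derived analytic geometry*, arXiv:2405.07936.
- **[BM]** F. Bambozzi, T. Mihara, *Homotopy epimorphisms and derived Tate's acyclicity for commutative C\*-algebras*, arXiv:2103.11722.
- **[IB]** *Ind-Banach approach to Grothendieck duality in rigid-analytic geometry*, arXiv:2606.10057.
- **[Me1]** B. Mesablishvili, *Pure morphisms of commutative rings are effective descent morphisms for modules – a new proof*, Theory Appl. Categ. 7 (2000), 38–42.
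- **[Me2]** B. Mesablishvili, *Effective descent morphisms for Banach modules*, arXiv:1701.05330.
- **[Sch]** J.-P. Schneiders, *Quasi-abelian categories and sheaves*, Mém. Soc. Math. Fr. 76 (1999).
- **[SW]** P. Scholze, J. Weinstein, *Berkeley lectures on p-adic geometry*, Ann. of Math. Studies 207 (2020).
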